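\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\om{\omega}
\def\bz{\mathbf z}
\def\trec{t_{\mathrm{rec}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Dense fires in a planar forest where large finite clusters burn and grow back}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg, de Lima and Nolin \cite{BLN} introduced a planar percolation process in which clusters freeze when their diameter reaches $N$. They asked whether the frozen clusters occupy a vanishing fraction of the lattice as $N\to\infty$, and Kiss \cite{Ki} proved that they do.

We consider the forest fire version of this process on the square lattice, in which a cluster that reaches diameter $N$ burns and its sites then grow back. Here the answer is the opposite. For every $t$ beyond the recovery time of self-destructive percolation, and in particular for every $t$ larger than twice the critical time, the probability that a given site burns by time $t$ stays bounded away from $0$. With probability bounded away from $0$, a single fire near the origin destroys of the order of $N^2$ sites. This answers, for the diameter rule, a question that van den Berg and Nolin \cite{BN22} posed for the volume rule.
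\end{abstract}

\section{Introduction and statement of the main result}

Two sites of $\Z^2$ are neighbours if their Euclidean distance is $1$. Paths, circuits and clusters refer to this adjacency, while $*$-paths and $*$-circuits may also make diagonal steps. All other distances, and all diameters, are measured in the supremum norm. We write $\La_n(x)$ for the set of sites within distance $n$ of $x$.

Every site carries an independent Poisson clock of rate $1$. In the \emph{birth configuration} $\om_t$, a site is occupied if its clock has rung in $[0,t]$, and vacant otherwise. This is site percolation with parameter $1-e^{-t}$, so it is critical at the time $t_c$ given by $1-e^{-t_c}=p_c$.

The \emph{forest fire process} $(\eta_t)$ with parameter $N$ uses the same clocks and also starts with all sites vacant. When the clock of a site rings, the site becomes occupied. If its cluster then has diameter at least $N$, all sites of the cluster become vacant at that same instant. We call such a cluster a \emph{fire}, and say that its sites \emph{burn}. Burnt sites become occupied again when their clocks next ring. The interaction has finite range, so the process is well defined. Almost surely, it agrees in any bounded region of space and time with the process run in a sufficiently large finite box.

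The model goes back to the frozen percolation process of Aldous \cite{Al}, in which infinite clusters stop growing. Benjamini and Schramm observed that there is no such process on the square lattice (see \cite[Section 3]{BT}). Van den Berg, de Lima and Nolin \cite{BLN} therefore froze clusters at diameter $N$. They showed that macroscopic unfrozen clusters persist as $N\to\infty$, and asked whether the probability that a given site freezes tends to $0$. Kiss \cite{Ki}, working on the triangular lattice, proved that it does. In his description, freezing takes place only near the critical time, and the sparse frozen clusters then separate the rest of the lattice into islands for ever.

With regrowth, as in the Drossel--Schwabl model \cite{DS}, the separation is temporary. Van den Berg and Brouwer \cite{BB04} conjectured that the scar of a near-critical fire needs a positive time to heal, and Kiss, Manolescu and Sidoravicius \cite{KMS} proved this. Van den Berg and Nolin \cite{BN22} went on to study the process on the triangular lattice in which clusters burn at \emph{volume} $N$, which was introduced in \cite{BB06}. They showed that, for some $\delta>0$, the probability that the origin burns by time $t_c+\delta$ tends to $0$. Their Question 1 asks whether this holds at all times. None of these results describes the forest after the first scars have healed. For the diameter rule, this leaves the following questions.

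\begin{itemize}
\item (1.) Do the fires still reach only a vanishing fraction of the sites? That is, does
$$\P(0 \text{ burns by time } t)\to 0 \quad\text{as } N\to\infty$$
hold for every $t$?
\item (2.) If not, is the burning spread over many sparse fires, or can one fire have positive density?
\item (3.) By what time does a positive fraction burn?
\end{itemize}

The time that appears in our answer is defined as follows. For $t_c<s<t$, let $\om_{s,t}$ be obtained from $\om_s$ by making its infinite cluster vacant, and then occupying all sites whose clocks ring in $(s,t]$. This is the self-destructive percolation of \cite{BB04}. The configuration $\om_{s,t}$ is increasing in $t$ and decreasing in $s$. The \emph{recovery time} $\trec$ is the infimum of those $t$ for which there is an $s\in(t_c,t)$ such that, for every $k\geq1$,
\begin{equation}\label{rec}
\lim_{n\to\infty}\P\big(\om_{s,t}\text{ has an occupied left-right crossing of }[0,kn]\times[0,n]\big)=1 .
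\end{equation}
If $t-s>t_c$, the rings in $(s,t]$ alone form a supercritical configuration. Hence $\trec\le 2t_c$. The results of \cite{KMS} give $\trec>t_c$.

Our theorem answers question (1) in the negative, shows that dense fires occur, and gives an upper bound in question (3).

\begin{thm}\label{main}
For every $t>\trec$, and in particular for every $t>2t_c$, there is a $c>0$ such that, for all sufficiently large $N$,
\begin{equation}\label{dense}
\P\big(\text{some fire in $[0,t]$ burns at least $cN^2$ sites of $\La_N(0)$}\big)\geq c .
\end{equation}
Consequently,
$$\liminf_{N\to\infty}\P(0\text{ burns by time }t)>0 .$$
\end{thm}

As far as we know, this is the first proof that a forest fire process in the full plane, started from the empty configuration and with only large clusters burning, burns a positive fraction of the sites in bounded time. The closest earlier result is that of van den Berg and Nolin \cite{BN17} on diameter-frozen percolation with a modified boundary rule. There a positive fraction freezes, but at times when almost all sites have been born, and there is no regrowth.

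The difficulty is that healing need not bring the islands together. A scar might be burnt again and again by thin fires that avoid the islands, and we have no description of the process that excludes this directly. Instead we compare finitely many realizations of the clocks. In each of them, the first fire spares a different macroscopic piece of the forest. A spared piece has no effect on the rest of the process until it burns. If none of the pieces burnt, then a reference realization would have no fires in a region of diameter greater than $N$, and this is impossible. The idea of arranging the first fire by means of occupied and vacant circuits comes from \cite{BLN}. The use of pivotal sites as switches in the critical window is familiar from \cite{Ke,GPS}.

We do not prove that the burning probability tends to $0$ for $t<\trec$, although we expect this. Nor do we settle the question of \cite{BN22} for the volume rule. There the first islands are far below the burning threshold, and our argument does not apply.

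\section{Proof of Theorem \ref{main}}

Fix $t>\trec$, and choose $s\in(t_c,t)$ for which \eqref{rec} holds. By monotonicity we may take $s$ as close to $t_c$ as we wish. It will be fixed, independently of $N$, below \eqref{kms}. Let $\theta>0$ be the probability that $0$ lies in the infinite cluster of $\om_s$. Let $\xi$ be the configuration in which a site is occupied if its clock rings in $(t_c,s]$.

The clocks are defined on all of $\Z^2$, but we run the forest fire process in an arbitrary finite box containing $\La_N(0)$. No constant will depend on this box. A \emph{crossing} of a rectangle is a path inside it that joins its two short sides, and $*$-crossings are defined in the same way. We will use repeatedly that a left-right path and a top-bottom $*$-path in a rectangle have a site in common.

Put $r=\lfloor N/110\rfloor$, and assume that $N$ is large enough that
$$110r\le N\le 126r .$$
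Consider the finite grid with vertex set $V=\{-16,\dots,16\}\times\{-6,\dots,6\}$ and edge set $E$. Let $\partial E$ be the set of edges of $\Z^2$ with exactly one endpoint in $V$. We draw each vertex $v$ at the point $6rv$, so that edges become segments of length $6r$.

For $e\in E\cup\partial E$, let $H_e$ be the set of sites within distance $r$ of the segment $e$. Let $T_e$ be the image of $H_e$ under a quarter turn about the midpoint of $e$. Both are $8r\times2r$ rectangles. The set $H_e\cap T_e$ is a square of radius $r$, and
\begin{equation}\label{disj}
H_e\cap T_f=\emptyset\qquad\text{for } e\neq f .
\end{equation}
Let $M_e$ be the square of radius $\lfloor r/2\rfloor$ centred at the midpoint of $e$.

For integers $|j|\le10$, put
$$U_j=\{j-1,j,j+1\}\times\{-1,0,1\},\qquad c_j=(6rj,0),\qquad Q_j=\La_{3r}(c_j).$$
The union of the $21$ squares $Q_j$ is the rectangle $Q=[-63r,63r]\times[-3r,3r]$. With $m=12r$, the \emph{guards} of $c_j$ are the rectangle $c_j+[-3m,3m]\times[m,2m]$ and its three images under quarter turns about $c_j$.

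The next definition is taken from \cite{KMS}. Let $S$ be a $6m\times m$ rectangle, let $R$ be its central $4m\times m$ part, and let $\om,\om'$ be two configurations. Write $\chi$ for the set of sites joined to both short sides of $S$ by $\om$-occupied paths in $S$. Write $\partial\chi$ for the set of sites outside $\chi$ with a neighbour in $\chi$. A site of $R$ is \emph{passable} if it lies outside $\chi\cup\partial\chi$ or is occupied in $\om'$. We say that $S$ \emph{leaks} for $(\om,\om')$ if $\chi\ne\emptyset$ and a path of passable sites in $R$ joins the two long sides of $R$.

A \emph{marking} is a family $\bz=(z_e)_{e\in E}$ with $z_e\in M_e$. The sites $z_e$ are called \emph{marks}. Given a marking, a superscript $+$ on $\om_u$ or $\xi$ means that all marks are declared occupied, and a superscript $-$ means that they are declared vacant. The configuration $\om^+_{s,t}$ is defined like $\om_{s,t}$, starting from $\om_s^+$.

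Let $w>0$ be such that $t^+:=t_c+w<s$, and let $u_e\in(0,w/3]$ for $e\in E$. We now define $22$ modifications of the clocks, called \emph{scenarios}. They are indexed by the integers $|j|\le10$ and by one further symbol $\circ$, for which we put $U_\circ=\emptyset$. Let $e_0$ be the edge joining $(0,6)$ and $(1,6)$. An edge $e\in E\setminus\{e_0\}$ is \emph{late} in scenario $i$ if
\begin{itemize}
\item it joins column $0$ of $V$ to column $1$, or
\item it has exactly one endpoint in $U_i$.
\end{itemize}
Otherwise it is \emph{early}. To obtain scenario $i$, erase all rings of the marks in $[0,t^+]$, and give $z_e$ one new ring at time
$$
\begin{cases}
t_c+u_e&\text{if $e$ is early},\\
\sigma:=t_c+w/3+u_{e_0}&\text{if $e=e_0$},\\
t_c+2w/3+u_e&\text{if $e$ is late}.
\end{cases}
$$
The time $\sigma$ is the same in all scenarios. Let $\eta^i$ be the forest fire process in scenario $i$. We assume that no two rings within a scenario are simultaneous, which will hold almost surely.

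We begin with two deterministic lemmas. The first says that a connected surplus of occupied sites goes unnoticed until it burns.

\begin{lem}\label{couple}
Let $\eta$ and $\eta'$ be forest fire processes that use the same clocks after time $s$. Let $D$ be a connected set of sites which is occupied in $\eta'_s$, and suppose that $\eta_s=\eta'_s$ outside $D$. If no fire of $\eta'$ meets $D$ during $(s,t]$, then no fire of $\eta$ meets $D$ during $(s,t]$.
\end{lem}

\begin{proof}
The set $D$ stays occupied in $\eta'$ throughout $[s,t]$. We show, by induction over the rings, that the two processes continue to agree outside $D$ and that no fire of $\eta$ meets $D$.

Suppose that the clock of $x$ rings. Let $C$ and $C'$ be the clusters of $x$ in the two processes, after $x$ has been occupied and before any burning. Then $C\subset C'$. If $C'$ meets $D$, then it does not burn, so its diameter is less than $N$. Hence $C$ does not burn either. If $C'$ does not meet $D$, then it has no neighbour in $D$, because $D$ is occupied in $\eta'$. In that case $C=C'$, and this cluster burns in both processes or in neither.
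\end{proof}

\begin{lem}\label{det}
Let $\bz$ be a marking, and suppose that the following conditions hold.
\begin{itemize}
\item (i) For each $e\in E$, the rectangle $H_e$ has a crossing $\gamma_e$ that is occupied in $\om^+_{t_c}$.
\item (ii) For each $e\in E\cup\partial E$, the rectangle $T_e$ has a $*$-crossing $\lambda_e$ that is vacant in $\om^-_{t^+}$.
\item (iii) Each mark has exactly two neighbours whose clocks ring in $[0,t^+]$.
\item (iv) No guard of any $c_j$ leaks for $(\om^+_{t_c},\xi^+)$.
\item (v) Each $Q_j$ contains at least $\theta r^2$ sites that lie in infinite clusters of $\om_s^+$.
\item (vi) $Q$ has a crossing that is occupied in $\om^+_{s,t}$.
\end{itemize}
Then there is an integer $|j|\le10$ such that some fire of $\eta^j$ during $(s,t]$ burns at least $\theta r^2$ sites of $Q_j$.
\end{lem}

\begin{proof}
\emph{Step 1: the two grids.}
For $e\in E$, the paths $\gamma_e$ and $\lambda_e$ have a common site. This site must be a mark, and by \eqref{disj} it is $z_e$. We take $\gamma_e$ to be self-avoiding. Removing $z_e$ splits it into two halves, and each half crosses the square $\La_r(6rv)$ at the corresponding endpoint $v$ of $e$.

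Every $v\in V$ belongs to a horizontal and a vertical edge of $E$. Hence all the halves at $v$ are joined to one another inside $\La_r(6rv)$. Let $K_v$ be the cluster of $\om^-_\sigma$ that contains them. By (iii), the only neighbours of $z_e$ that ring by time $t^+$ are its two neighbours on $\gamma_e$. They belong to $K_v$ and $K_{v'}$, where $e=\{v,v'\}$.

In the same way, the paths $\lambda_e$ are $*$-connected to one another inside the squares where the rectangles $T_e$ overlap. These squares contain no marks. We obtain the following three objects, all vacant in $\om^-_{t^+}$.
\begin{itemize}
\item For each $v\in V$, a $*$-circuit in $\La_{4r}(6rv)$ surrounding $\La_r(6rv)$. Thus $K_v\subset\La_{4r}(6rv)$, and the clusters $K_v$ are distinct.
\item A $*$-circuit $\Gamma$ in $[-100r,100r]\times[-40r,40r]$ that contains no mark and surrounds $[-97r,97r]\times[-37r,37r]$.
\item A $*$-crossing of $[2r,4r]\times[-40r,40r]$ whose only marks belong to edges between columns $0$ and $1$.
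\end{itemize}

\emph{Step 2: the fire at time $\sigma$.}
Consider any scenario $i$. No site of $\Gamma$ rings by time $t^+$. Therefore, up to time $t^+$, the process outside $\Gamma$ is the same in all scenarios.

Before time $\sigma$, no site of the $*$-crossing above has rung. A cluster of the birth configuration inside $\Gamma$ is then contained in $[-100r,4r]\times[-40r,40r]$ or in $[2r,100r]\times[-40r,40r]$. Its diameter is at most $104r<N$. So nothing burns inside $\Gamma$ before time $\sigma$.

The early edges together with $e_0$ connect all vertices of $V\setminus U_i$, and none of them joins $U_i$ to $V\setminus U_i$. By Step 1, the cluster of $z_{e_0}$ at time $\sigma$ is therefore
$$
B_i=\bigcup_{v\in V\setminus U_i}K_v\ \cup\ \{z_e:\ e\subset V\setminus U_i,\ e\text{ is not late in scenario }i\}.
$$
Its diameter is at least $194r>N$, so $B_i$ burns at time $\sigma$.

For $|j|\le10$, the piece spared in scenario $j$ is
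$$
D_j=\bigcup_{v\in U_j}K_v\ \cup\ \{z_e:\ e\text{ has an endpoint in }U_j\}.
$$
This set is connected, is contained in $\La_{10r}(c_j)$, and is disjoint from $B_j$. We have $B_j\subset B_\circ\subset B_j\cup D_j$. The paths $\gamma_e$ on the eight outer edges of $U_j$ show that $D_j$ contains a circuit in $\La_{7r}(c_j)$ surrounding $Q_j$. Finally, $B_j$ does not meet $\La_{7r}(c_j)$.

\emph{Step 3: no fire of $\eta^\circ$ or $\eta^j$ meets $\La_m(c_j)$ during $(\sigma,s]$.}
Let $i\in\{\circ,j\}$. Let $S$ be a guard of $c_j$, with central part $R$, and define $\chi$ using $\om^+_{t_c}$. The paths $\gamma_e$ along the middle line of $S$ provide a crossing of $S$, so $\chi\neq\emptyset$. The paths along a perpendicular line of the grid join the two long sides of $S$, so they meet every crossing of $S$. It follows that every site of $\chi$ is a mark or lies in some $K_v$. Here $v\notin U_j$, since $S$ does not meet $\La_{10r}(c_j)$. Thus all unmarked sites of $\chi$ belong to $B_i$.

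Now let $x\in R$ be a site of a fire of $\eta^i$ during $(\sigma,s]$. We check that $x$ is passable for $(\om^+_{t_c},\xi^+)$.
\begin{itemize}
\item If $x$ is a mark, or lies outside $\chi\cup\partial\chi$, this holds by definition.
\item If $x\in\chi$ is unmarked, then it burnt at time $\sigma$. So its clock has rung in $(\sigma,s]$.
\item If $x\in\partial\chi$ is unmarked, then it is vacant in $\om_{t_c}$. So its clock has rung in $(t_c,s]$.
\end{itemize}
A fire has diameter at least $N>4m$. If it meets $\La_m(c_j)$, it therefore contains a path from $\La_m(c_j)$ to the complement of $\La_{2m}(c_j)$. Part of this path joins the long sides of the central part of one of the four guards. That guard leaks, contrary to (iv).

\emph{Step 4: the configurations at time $s$.}
By Step 2, $\eta^\circ$ and $\eta^j$ agree outside $D_j$ just after the fire at time $\sigma$. Their later rings differ only at sites of $D_j$. By Step 3, a fire of either process during $(\sigma,s]$ avoids $D_j$ and all its neighbours. As long as the two processes agree outside $D_j$, such a fire is also a fire of the other process. By induction over the rings,
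\begin{equation}\label{agree}
\eta^\circ_s=\eta^j_s\quad\text{outside }D_j .
\end{equation}

In scenario $j$, every site of $D_j$ has rung by time $t^+$. By Steps 2 and 3, nothing in $D_j\cup\La_{7r}(c_j)$ has burnt by time $s$. Hence $D_j$ is occupied in $\eta^j_s$, and $\eta^j_s=\om_s^+$ on $\La_{7r}(c_j)$. An infinite occupied path of $\om^+_s$ that starts in $Q_j$ meets the circuit in $D_j$ before it leaves $\La_{7r}(c_j)$. By (v), the cluster of $D_j$ in $\eta^j_s$ therefore contains at least $\theta r^2$ sites of $Q_j$. The first fire after time $s$ that meets $D_j$ burns all of these sites. It remains to show that, for some $j$, there is such a fire by time $t$.

\emph{Step 5: one of the spared pieces burns.}
Suppose that, for every $j$, no fire of $\eta^j$ meets $D_j$ during $(s,t]$. By \eqref{agree} and Lemma \ref{couple}, no fire of $\eta^\circ$ meets any $D_j$ during $(s,t]$. A fire that meets $Q_j$ is too large to stay inside the circuit in $D_j$, so it must meet that circuit. Thus no fire of $\eta^\circ$ meets $Q$ during $(s,t]$. Together with Steps 2 and 3, this shows that $B_\circ$ is the only fire of $\eta^\circ$ that can meet $Q$ during $[0,t]$.

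The union of all the $K_v$ and all the marks is connected and occupied in $\om^+_s$. It contains a circuit around $Q_0$, so by (v) it lies in an infinite cluster of $\om_s^+$. In particular, so does $B_\circ$. A site of $Q$ that is occupied in $\om^+_{s,t}$ has therefore either rung in $(s,t]$, or has rung by time $s$ and never burnt. In both cases it is occupied in $\eta^\circ_t$. By (vi), $\eta^\circ_t$ has a cluster of diameter at least $126r\geq N$. This contradicts the definition of the process.
\end{proof}

It remains to show that conditions (i)--(vi) hold for sufficiently many markings. We need the following published estimates. The first is Theorem 4 of \cite{KMS}: there are $\delta,\kappa,C>0$ such that, if $\om$ and $\om'$ are independent site percolations with parameters $p_c$ and $\delta$, then
\begin{equation}\label{kms}
\P\big(\text{a given $6m\times m$ rectangle leaks for }(\om,\om')\big)\le Cm^{-\kappa}.
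\end{equation}
Leaking is increasing in $\om'$. We now fix $s$ so close to $t_c$ that $1-e^{-(s-t_c)}\le\delta$. Then \eqref{kms} applies to $(\om_{t_c},\xi)$.

The other estimates are standard parts of Kesten's near-critical theory \cite{Ke}; see also \cite{No}, whose Section 8.1 discusses the square lattice. Let $\pi_4(a,b)$ be the probability that, in $\om_{t_c}$, an annulus with radii $a\le b$ is traversed by four arms that are alternately occupied paths and vacant $*$-paths. Let $\pi_4(b)$ be the corresponding probability for arms from a single site, and put $\mu=N^2\pi_4(N)$. From now on, $c$ and $C$ denote positive constants that do not depend on $N$ or $w$.

\begin{itemize}
\item (a) For some $\alpha>0$,
$$\pi_4(a)\,\pi_4(a,b)\le C\pi_4(b)\qquad\text{and}\qquad\pi_4(a,b)\geq c\,(a/b)^{2-\alpha}.$$
The first bound is quasi-multiplicativity. The second follows from the five-arm exponent and Reimer's inequality. See \cite[Proposition 17 and Theorem 24]{No}. In particular, $\mu\to\infty$.

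\item (b) Let $z\in M_e$. With probability at least $c\,\pi_4(N)$, the configuration $\om_{t_c}$ has both an occupied crossing of $H_e$ when $z$ is declared occupied, and a vacant $*$-crossing of $T_e$ when $z$ is declared vacant. This is separation of arms \cite[Theorem 11 and Proposition 12]{No}, combined with the Russo--Seymour--Welsh bounds.

\item (c) The probability that $T_e$ has a vacant $*$-crossing in $\om_{t_c}$ but not in $\om_{t_c+w}$ is at most $Cw\mu$. This is Russo's formula together with Kesten's estimate of the number of pivotal sites in the critical window. See \cite[Theorem 27 and Proposition 34]{No} and \cite[Lecture 6]{We}.
\end{itemize}

Let $n=|E|$, which is an absolute constant. Let $G(\bz)$ be the event that (i)--(vi) hold. Let $A(\bz)$ be the event that (i)--(iii) hold with $t^+$ replaced by $t_c$. The event $A(\bz)$ depends only on the states of the unmarked sites in $\om_{t_c}$. Let $Y$ be the number of markings $\bz$ for which $A(\bz)$ occurs.

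\begin{lem}\label{moments}
For all large $N$, we have $\E Y\geq c\mu^n$ and $\E Y^2\le C\mu^{2n}$.
\end{lem}

\begin{proof}
For $e\in E$ and $z\in M_e$, let $A_e(z)$ be the event in (b), with the further requirement that exactly two neighbours of $z$ are occupied. On the event in (b), a shortest occupied crossing of $H_e$ passes through $z$ and uses exactly two of its neighbours. Making the other two neighbours vacant produces $A_e(z)$. This modification changes at most two sites next to $z$, so $\P(A_e(z))\geq c\,\pi_4(N)$.

Condition on the states of all sites in the squares $H_e\cap T_e$, $e\in E$. By \eqref{disj}, the remaining sites of the rectangles $H_e$ are distinct from the remaining sites of the rectangles $T_f$. The requirements in $A(\bz)$ are increasing in the former and decreasing in the latter. We apply the Harris--FKG inequality to each of the two families. This bounds the conditional probability of $A(\bz)$ from below by
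$$
\prod_{e\in E}\P\big(A_e(z_e)\,\big|\,\om_{t_c}\text{ on }H_e\cap T_e\big)\ \prod_{e\in\partial E}\P(T_e\text{ has a vacant $*$-crossing in }\om_{t_c}).
$$
The factors in the first product are independent. The second product is at least $c$, by the Russo--Seymour--Welsh bounds. Hence $\P(A(\bz))\geq c\,\pi_4(N)^n$. Summing over the at least $cN^{2n}$ markings gives the first claim.

For the second claim, let $Y_e$ be the number of sites of $M_e$ with four alternating arms to distance $\lfloor r/2\rfloor$. Then $Y\le\prod_eY_e$. The variables $Y_e$ are independent, because $Y_e$ depends only on the square $H_e\cap T_e$.

Suppose that two sites at distance $d\geq1$ are both counted by $Y_e$. Then each has four arms to distance of order $d$, in disjoint boxes. If $2d<\lfloor r/2\rfloor$, four arms also traverse the annulus with radii $2d$ and $\lfloor r/2\rfloor$ around one of them. By (a), the probability of this is at most
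$$C\,\pi_4(d)\,\pi_4(N)\le C\,(N/d)^{2-\alpha}\,\pi_4(N)^2 .$$
Summing over pairs of sites gives $\E Y_e^2\le C\mu+C\mu^2\le C\mu^2$.
\end{proof}

We now take $w=\ep/\mu$, where $\ep>0$ will be chosen below. Since $\mu\to\infty$, we have $t^+<s$ for large $N$.

The second moment bound allows us to ignore unlikely events. Suppose that $X(\bz)\subset A(\bz)$ is an event that does not depend on the rings of the marks in $[0,s]$. Suppose that $W(\bz)$ is an event that depends only on those rings, and has probability at least $c$. Suppose finally that $X(\bz)\cap W(\bz)\subset\mathcal B$, for some event $\mathcal B$ that does not depend on $\bz$. By independence, the Cauchy--Schwarz inequality and Lemma \ref{moments},
\begin{equation}\label{transfer}
\sum_\bz\P(X(\bz))\le C\sum_\bz\P\big(A(\bz)\cap\mathcal B\big)=C\,\E[Y\mathbf 1_{\mathcal B}]\le C\mu^n\,\P(\mathcal B)^{1/2}.
\end{equation}

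There are three ways in which $G(\bz)$ can fail when $A(\bz)$ holds.

First, (ii) may fail. Apply \eqref{transfer}, with $W(\bz)$ the event that no mark rings in $[0,s]$. For $\mathcal B$ we can take the event that some $T_e$ has a vacant $*$-crossing in $\om_{t_c}$ but not in $\om_{t^+}$. By (c), $\P(\mathcal B)\le C\ep$. The total contribution of this case is at most $C\sqrt\ep\,\mu^n$.

Second, (iii) may fail. Then a neighbour of a mark rings in $(t_c,t^+]$. This event is independent of $A(\bz)$ and has probability at most $4nw$. The total contribution is $o(\mu^n)$.

Third, one of (iv), (v) and (vi) may fail. Apply \eqref{transfer}, with $W(\bz)$ the event that every mark rings both in $[0,t_c]$ and in $(t_c,s]$. On $W(\bz)$, the superscripts $+$ in these three conditions have no effect. So we can take for $\mathcal B$ the event that one of the three conditions fails when the superscripts are omitted. Its probability tends to $0$: use \eqref{kms} for (iv), the ergodic theorem for (v), and \eqref{rec} for (vi). The total contribution is again $o(\mu^n)$.

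Fix $\ep$ small enough. Lemma \ref{moments} then gives, for all large $N$,
\begin{equation}\label{sumG}
\sum_\bz\P(G(\bz))\geq c\mu^n .
\end{equation}

Finally, we compare the scenarios with the actual clocks. Let the $u_e$ be uniform on $(0,w/3]$, independent of each other and of the clocks. Let $R_j(\bz)$ be the event that each mark rings exactly once in $[0,t^+]$, and does so in the third of $(t_c,t^+]$ that scenario $j$ prescribes. Then
$$\P(R_j(\bz))=\rho^n,\qquad\text{where }\rho=\tfrac13\,w\,e^{-t^+}\geq\tfrac13\,w\,e^{-s}.$$
Conditionally on $R_j(\bz)$, the clocks have the law of the clocks in scenario $j$. Moreover, $G(\bz)$ does not depend on the rings of the marks in $[0,t^+]$.

For fixed $j$, the events $R_j(\bz)\cap G(\bz)$ are disjoint for different markings. Indeed, suppose that this event occurs for both $\bz$ and $\bz'$, and let $e\in E$. The path $\gamma_e$ for $\bz'$ meets the path $\lambda_e$ for $\bz$. All sites of the first path have rung by time $t^+$. On the second path only $z_e$ has done so, and hence $z_e$ lies on the first path. But $z_e$ has not rung by time $t_c$, and the only site of the first path with that property is $z'_e$. Thus $z_e=z'_e$.

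Let $F$ be the event that some fire in $[0,t]$ burns at least $\theta r^2$ sites of $\La_N(0)$. For each of the $21$ values of $j$, we have
$$
\P(F)\geq\sum_\bz\P\big(R_j(\bz)\cap G(\bz)\cap F\big)=\rho^n\sum_\bz\P\big(G(\bz),\ F\text{ occurs in scenario }j\big).
$$
By Lemma \ref{det}, on $G(\bz)$ the event $F$ occurs in at least one of these scenarios. Summing over $j$ and using \eqref{sumG}, we obtain
$$
21\,\P(F)\geq\rho^n\sum_\bz\P(G(\bz))\geq c\,\Big(\tfrac13\,\ep\, e^{-s}\Big)^n .
$$
The right-hand side depends neither on $N$ nor on the finite box in which the process runs. Letting the box increase to $\Z^2$ proves \eqref{dense}. By translation invariance,
$$
(2N+1)^2\;\P(0\text{ burns by time }t)\geq\theta r^2\,\P(F),
$$
which gives the second assertion of Theorem \ref{main}. \hfill$\square$

\end{document}
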